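\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\BB}{\mathbb B}
\newcommand{\F}{\mathfrak F}
\newcommand{\FF}{\mathscr F}
\newcommand{\PP}{\mathcal P}
\newcommand{\Fi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A short construction of the Morse--Bott--Floer spectral sequence]
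{A short construction of the Morse--Bott--Floer\\ spectral sequence for symplectic $\C^*$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritter and \v{Z}ivanovi\'c compute the filtration on the quantum cohomology of a symplectic $\C^*$-manifold by a spectral sequence whose columns are indexed by the periods of the circle action. We give a short proof of their theorem. The period filtration comes from the fact that continuation maps between nested Hamiltonians are injective on chains. The columns are analysed on a finite cover of the cylinder, where the circle action turns Floer's equation into that of a small autonomous Hamiltonian. The construction needs no cascades and no limit over energy truncations. It also shows that the orientation local system is trivial, whether or not $c_1=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

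\section{Overview of the results}

\subsection{Symplectic $\C^*$-manifolds and their filtered quantum cohomology}
Ritter and \v{Z}ivanovi\'c \cite{RZ1} developed Floer theory for \textbf{symplectic $\C^*$-manifolds}, whose definition we recall in Section \ref{S:def}. Among them are conical symplectic resolutions, moduli spaces of Higgs bundles and semiprojective toric manifolds. Such a manifold $Y$ has a Hamiltonian circle action $\Fi_t$, $t\in\R/\Z$, with proper moment map $H$. For generic $\lambda>0$, Hamiltonians equal to $\lambda H+\mathrm{const}$ at infinity have a Floer cohomology $HF^*(\lambda)$ over a Novikov field $\K$. For small $\lambda$ this is $QH^*(Y)$, and the direct limit as $\lambda\to\infty$ is $SH^*(Y,\Fi)$. The continuation maps define a filtration
\begin{equation}\label{E:filt}
\FF^\Fi_\lambda:=\bigcap_{\text{generic }\lambda'>\lambda}\ker\big(QH^*(Y)\to HF^*(\lambda')\big).
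\end{equation}

The main theorem of \cite{RZ2} is a spectral sequence from which \eqref{E:filt} can be read off; see \cite[Sec.7]{RZ2} and \cite{MZ} for applications. The difficulty is that the symplectic form is usually not exact at infinity, so that the action does not order orbits by period. The construction occupies Sections 3--5 and the four appendices of \cite{RZ2}. Our goal is a direct proof, under the same hypotheses. It uses only the standard Floer theory of non-degenerate Hamiltonians, recalled in Section \ref{S:floer}, and no result of \cite{RZ2}.

\subsection{Periods and Morse--Bott manifolds}
Let $Y^\tau$ be the fixed locus of $\Fi_\tau$. Call $\tau>0$ an \textbf{outer period} if $Y^\tau$ is non-compact. The outer periods form a sequence of rationals $\tau_1<\tau_2<\cdots$, and we set $\tau_0=0$. For a suitable convex function $c$, the $1$-orbits of $c(H)$ start either on the fixed locus $B_0:=\F$ of the action, or on one of the closed manifolds
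\[
B_i:=Y^{\tau_i}\cap\{c'(H)=\tau_i\}=\textstyle\bigsqcup_\beta B_{i,\beta}\qquad(i\geq1).
\]
Here $\beta$ labels the non-compact components of $Y^{\tau_i}$. An orbit starting on $B_i$ is said to have \textbf{period} $\tau_i$. Each component of $Y^{\tau_i}$ contains a point of $\F$, for instance a minimum of $H$ on it. If $w_1,\dots,w_n$ are the weights of the action on $TY$ at such a point, put
\begin{equation}\label{E:mu}
\mu(B_{i,\beta}):=-2\textstyle\sum_k\lfloor\tau_iw_k\rfloor .
\end{equation}
This is the index of \cite[Sec.6.2]{RZ2}, written with floor functions.

\subsection{The period filtration}
The first two theorems correspond to \cite[Thm.1.3, Cor.1.4]{RZ2}.

\begin{thm}\label{T:filt}
There are non-degenerate Hamiltonians $K_i$, of slopes $\lambda_i\in(\tau_i,\tau_{i+1})$, whose $1$-orbits start at the critical points of Morse functions on $B_0,\dots,B_i$, and for which the continuation maps between the Floer complexes $C_i:=CF^*(K_i)$ are inclusions of subcomplexes,
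\[
C_0\subset C_1\subset C_2\subset\cdots\subset C_\infty:=\textstyle\bigcup_iC_i .
\]
The orbits of period $\tau_i$ form a basis of $C_i/C_{i-1}$, and $H^*(C_\infty)=SH^*(Y,\Fi)$. Any two choices are related by filtered maps which on each $C_i$ are quasi-isomorphisms, chain homotopic to continuation maps.
\end{thm}

Put $C_{-1}=0$. An interval $\PP\subset(-\infty,\infty]$ contains $\tau_l$ for a range of indices $i<l\leq j$, possibly with $j=\infty$. We define \textbf{period-bracketed symplectic cohomology} and the \textbf{local Floer cohomology} of a slice by
\[
SH^*_\PP(Y,\Fi):=H^*(C_j/C_i),\qquad HF^*_{\mathrm{loc}}(\tau_i):=H^*(C_i/C_{i-1}).
\]
Adjacent intervals then give long exact sequences.

In \cite{RZ2}, the orbits of bounded period are shown to span a subcomplex modulo a given power $T^E$ of the Novikov variable, and the groups are defined by a limit as $E\to\infty$. Our subcomplexes exist without truncation, and reduce to theirs.

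\begin{thm}\label{T:agree}
Fix $j$ and $E>0$. If the perturbations used in Theorem \ref{T:filt} are small enough, the following hold modulo $T^E$ for all $i\leq j$.\footnote{The reduction is taken in the lattices $L_i\subset C_i$ of Section \ref{S:gap}.}
\begin{enumerate}
\item $C_i\subset C_j$ is the span of the $1$-orbits of period at most $\tau_i$. The Floer differential and the continuation maps do not increase periods.
\item For $i\geq1$, the differential of $C_i/C_{i-1}$ counts the Floer trajectories between orbits of period $\tau_i$. These stay in a neighbourhood of the slice $\{c'(H)=\tau_i\}$ containing no other $1$-orbits.
\end{enumerate}
Moreover, $SH^*_\PP(Y,\Fi)$ is isomorphic to the group defined by energy truncation in \cite[Sec.4]{RZ2}.
\end{thm}

\subsection{The spectral sequence}
We can now state the main theorem, \cite[Thms.1.7 and 1.9]{RZ2}.

\begin{thm}\label{T:main}
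Let $Y$ be a symplectic $\C^*$-manifold and let $\PP\subset(-\infty,\infty]$ be an interval.
\begin{enumerate}
\item There is a convergent spectral sequence of $\K$-modules
\[
E_r^{pq}\Rightarrow SH^*_\PP(Y,\Fi),\qquad
E_1^{pq}=\begin{cases}
H^q(Y)&\text{if }p=0\text{ and }0\in\PP,\\
HF^{p+q}_{\mathrm{loc}}(\tau_{-p})&\text{if }p<0\text{ and }\tau_{-p}\in\PP,\\
0&\text{otherwise.}
\end{cases}
\]
\item For each $i\geq1$ there is a convergent energy spectral sequence, with untwisted coefficients,
\[
\textstyle\bigoplus_\beta H^{*-\mu(B_{i,\beta})}(B_{i,\beta})\Rightarrow HF^*_{\mathrm{loc}}(\tau_i).
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{C:read}
For $\lambda\geq0$, the subspace $\FF^\Fi_\lambda$ is the image of $SH^{*-1}_{(0,\lambda]}(Y,\Fi)\to QH^*(Y)$. It consists of the classes in the column $E_1^{0,*}=H^*(Y)$ that are killed by the columns of period at most $\lambda$. In particular it can only change at outer periods.
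\end{cor}

\begin{rmk}
In \cite{RZ2} the group $HF^*_{\mathrm{loc}}(\tau_{-p})$ is denoted $\bigoplus_\beta H^*_{p,\beta}[-\mu(B_{p,\beta})]$. As explained there, it belongs to the whole slice, since trajectories of high energy may join different components. Part (2) is proved in \cite{RZ2} with a local system, which is shown to be trivial when $c_1(Y)=0$. We need no such assumption, and we do not use geometric boundedness of the base. We do not revisit the $S^1$-equivariant variant.
\end{rmk}

\begin{ex}
For the resolution of $\C^2/(\Z/3)$ with the action induced by dilation, $Y^{1/3}$ has two non-compact components. Each is a line through a fixed point of weights $(3,-1)$. By \eqref{E:mu} the shifts at periods $\frac13,\frac23,1$ are $0,-2,-4$, in agreement with \cite[Sec.7.2]{RZ2}.
\end{ex}

\subsection{The method, and comparison with earlier work}
The proof rests on two observations.

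First, suppose that $K_i\leq K_{i+1}$, with equality near the $1$-orbits of $K_i$. Then the continuation map is the obvious inclusion of generators plus terms of positive energy, so it is injective. Its image is automatically a subcomplex. Thus one obtains a filtration, and a spectral sequence, without excluding any Floer trajectories. This replaces the filtration functional, the monotonicity argument on long necks, and the limit of truncated spectral sequences in \cite{RZ2}. The use of zero-energy solutions to invert maps over the Novikov ring is familiar from Varolgunes \cite{Va}. Up to quasi-isomorphism $C_\infty$ is the telescope of Abouzaid--Seidel \cite{AS}, and $C_i/C_{i-1}$ is the cone of a continuation map; such cones are also studied in \cite{CKZ}.

Second, suppose that $\tau_i$ has denominator $m$. The substitution $v(s,t)=\Fi_{-\tau_it}u(s,t)$ turns a Floer trajectory near $B_i$ into an $m$-periodic trajectory of a small autonomous Hamiltonian. At low energy $v$ is independent of $t$, and regularity, signs and gradings follow from one Fourier decomposition. This replaces the appendices of \cite{RZ2}, where an auxiliary $1$-periodic flow is constructed near $B_i$. Unwinding by a circle action is due to Cieliebak--Floer--Hofer--Wysocki \cite{CFHW}, and independence of $t$ goes back to Salamon--Zehnder \cite{SZ} and Hofer--Salamon \cite{HS}. Jo--Lee \cite{JL} also pass to covers, to build Floer cylinders from gradient lines near a bifurcation. For local Floer cohomology of general Morse--Bott families see \cite{Po,KvK,Gr}. That a complex-linear flow trivialises the local system was observed by Kwon--van Koert \cite{KvK}, under a triviality hypothesis, and by Atallah--Shelukhin \cite{AtSh} for Hamiltonian diffeomorphisms of finite order. Energy spectral sequences appear in \cite[Sec.6.3]{FOOO}. We prove everything that we need of these ideas.

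Section \ref{S:periods} serves only to prove Theorem \ref{T:agree}. It uses a one-step version of the McLean--Ritter functional \cite{McLR}, pulled back to $Y$ as in \cite{RZ1,RZ2}. The truncation in that theorem is the one introduced in \cite{RZ2}, following Ono \cite{Ono}.

\section{Symplectic $\C^*$-manifolds and their Hamiltonians}

\subsection{The definition}\label{S:def}
Let $(Y^{2n},\omega)$ be a connected non-compact symplectic manifold, with a compatible almost complex structure $I$ and a pseudoholomorphic $\C^*$-action. The circle part $\Fi_t$ is Hamiltonian, with vector field $X=X_H=I\grad H$. As in \cite{RZ2}, $H$ is proper and bounded below. On the complement $Y^{\mathrm{out}}$ of a compact set there is a proper pseudoholomorphic map $\Psi:Y^{\mathrm{out}}\to M\times(R_0,\infty)$. Its target is the end of the symplectisation of a closed contact manifold $(M,\alpha)$, with radial coordinate $R$ and a compatible almost complex structure of contact type, and $\Psi_*X$ is the Reeb field.

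We only use $\Psi$ through $\rho:=\log R\circ\Psi$ and $\theta:=\Psi^*\alpha$, which satisfy
\begin{equation}\label{E:theta}
\theta(X)=1,\qquad d\rho(X)=0,\qquad \iota_Xd\theta=0,\qquad \theta\circ I=d\rho,\qquad d\theta(\zeta,I\zeta)\geq0 .
\end{equation}
Shrinking $Y^{\mathrm{out}}$, extend $\rho$ to a smooth exhausting function on $Y$, and fix $a_0$ with $\{\rho\geq a_0\}\subset Y^{\mathrm{out}}$.

The fixed locus $\F\subset\{\rho<a_0\}$ is compact, and is the Morse--Bott critical locus of $H$. Each $Y^\tau$ is an $I$-complex submanifold preserved by the flow of $\grad H$. Since $d\rho(\grad H)=1$, it is non-compact exactly when it meets $\{\rho\geq a_0\}$, or equivalently $\{\rho=a_0\}$. On this compact level set the circle acts with finitely many stabilisers, all finite. So the outer periods are rational and form a sequence tending to infinity. Call $\lambda>0$ \textbf{generic} if $Y^\lambda=\F$.

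\subsection{Technical remarks: coefficients and Floer theory}\label{S:floer}
For any field $\BB$, let
\[
\K=\big\{\textstyle\sum n_kT^{r_k}:\ n_k\in\BB,\ r_k\in\R,\ r_k\to\infty\big\},
\]
and let $\Lambda\subset\K$ be the subring where all $r_k\geq0$. As in \cite{RZ2}, $Y$ is weakly monotone in the sense of \cite{HS}. Gradings lie in $\Z/2N$, where $c_1(\pi_2(Y))=N\Z$, so in $\Z$ when $c_1(Y)=0$.\footnote{Adjoining an invertible variable of degree $2N$ makes everything $\Z$-graded, and the proofs apply degree by degree.} They are normalised to be the Morse index for a $C^2$-small Morse function.

A \textbf{datum} of slope $\lambda$ consists of a Hamiltonian $K$ and a compatible almost complex structure $J$, possibly time-dependent, equal to $\lambda H+\mathrm{const}$ and $I$ outside a compact set. We also allow homotopies $(K_s,J_s)$, equal to $(K_\pm,J_\pm)$ for $\pm s\gg0$, whose slope $\lambda_s$ is non-increasing and is generic at both ends. A \textbf{solution} is a map $u:\R\times\R/\Z\to Y$ with
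\[
\partial_su+J_s(\partial_tu-X_{K_s})=0,
\]
converging to $1$-orbits $x_\pm$ as $s\to\pm\infty$. The input is $x_+$. Its energy is
\begin{equation}\label{E:energy}
E(u)=\int|\partial_su|^2=E_0(u)+\int(\partial_sK_s)(u),\qquad
E_0(u):=\int u^*\omega+\int_0^1\big(K_-(t,x_-)-K_+(t,x_+)\big)dt .
\end{equation}
At infinity, \eqref{E:theta} gives $\Delta(\rho\circ u)=d\theta(\partial_su,I\partial_su)-\partial_s\lambda_s\geq0$. So solutions stay in a fixed compact set, and Gromov compactness applies. Apart from this and the usual linear and gluing theory, we use the facts on which the definition of \eqref{E:filt} rests \cite{HS,FHS,RZ1}.
\begin{itemize}
\item[(F1)] A datum with non-degenerate $1$-orbits becomes regular after an arbitrarily $C^\infty$-small, compactly supported perturbation, which keeps the $1$-orbits and the $2$-jet of $K$ along them. The same holds for a homotopy with regular ends. We call these \textbf{regularising perturbations}. Counting rigid solutions with weights $\pm T^{E_0(u)}$ defines Floer complexes and continuation maps.
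\item[(F2)] Up to chain homotopy, continuation maps are independent of choices and compatible with composition. In particular $HF^*(\lambda)$ depends only on the slope.
\item[(F3)] For small $\lambda>0$ one has $HF^*(\lambda)\cong QH^*(Y)$, which is $H^*(Y;\K)$ as a $\K$-module.
\end{itemize}

\subsection{Construction of the Hamiltonians $K_i$}
Choose generic $\lambda_i\in(\tau_i,\tau_{i+1})$, with $\lambda_0$ so small that (F3) applies and $\lambda_0H$ is $C^2$-small on $\{\rho\leq a_0\}$. Choose $b_1,a_1,b_2,a_2,\dots$ in turn so that
\[
\{\rho\leq a_{i-1}+1\}\subset\{H<b_i-1\},\qquad\{H\leq b_i+1\}\subset\{\rho<a_i\}.
\]
Let $c$ be a smooth convex function with
\[
c'=\lambda_0\text{ on }(-\infty,b_1-1],\qquad c'=\lambda_i\text{ on }[b_i+1,b_{i+1}-1],\qquad c'(b_i)=\tau_i,\qquad c''(b_i)>0 .
\]
We take $c''(b_i)$ small, as specified in Section \ref{S:unwind}. Let $h_0=\lambda_0H$, normalise $c$ so that $c(H)=h_0$ on $\{H\leq b_1-1\}$, and for $i\geq1$ let $h_i$ equal $c(H)$ on $\{H\leq b_i+1\}$ and be linear in $H$ beyond. These are Hamiltonians of the shape used in \cite[Sec.3.2]{RZ2}. The $1$-orbits of $h_j$ are the loops $\Fi_{\tau_it}y$ with $i\leq j$ and $y\in B_i$. For $i\geq1$, $B_i$ is the transverse intersection of $Y^{\tau_i}$ with the \textbf{slice} $\Sigma_i:=\{H=b_i\}$.

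For $i\geq1$ choose a positive Morse--Smale function on $B_i$. Extend it to a positive function on $\Sigma_i$, and average over the finite group generated by $\Fi_{\tau_i}$. Extend the result to be constant along the flow lines of $\grad H$, and multiply by a cut-off function of $H$, equal to $1$ near $b_i$ and supported in $(b_i-1,b_i+1)$. This gives a $\Fi_{\tau_i}$-invariant function $f_i\geq0$ on $Y$. Let $f_0$ be a circle-invariant function, supported in $\{\rho<a_0\}$, that is Morse on $\F$. For small constants $\eps_i>0$, define the $1$-periodic Hamiltonians
\[
K_j:=h_j+\sum_{i=0}^j\eps_i\,f_i\circ\Fi_{-\tau_it}.
\]
Then $K_j\leq K_{j+1}$, with equality on $\{H\leq b_{j+1}-1\}$.

\subsection{Unwinding near a slice}\label{S:unwind}
Fix $i\geq1$ and drop it from the notation. Let $m$ be the denominator of $\tau$, and let $U:=\{|H-b|\leq1\}$. The action preserves $\omega$, $I$ and $H$. So a cylinder $u$ in $U$ solves Floer's equation for $(K_j,I)$, $j\geq i$, exactly when its \textbf{unwinding} $v(s,t):=\Fi_{-\tau t}u(s,t)$ satisfies
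\begin{equation}\label{E:unwound}
\partial_sv+I\partial_tv+\grad G(v)=0,\qquad v(s,t+1)=\Fi_{-\tau}v(s,t),\qquad G:=c(H)-\tau H+\eps f .
\end{equation}
Thus $v$ is $m$-periodic in $t$, and it lies in $Y^\tau$ if it is independent of $t$. Fix a circle-invariant connection $\nabla$ on $TY$ that preserves the metric and $I$. Below, $C$ denotes constants that depend only on $m$ and the geometry of $U$, and not on $c$ or $\eps f$.

\begin{lm}\label{L:tindep}
There is $\delta>0$, independent of $G$, with the following property. Let $v$ solve \eqref{E:unwound} in $U$, with $|\partial_sv|$, $|\partial_tv|$ and $|(\nabla\grad G)(v)|$ at most $\delta$. Suppose that $v$ is independent of $s$, or that $\partial_tv$ and its derivatives decay exponentially as $s\to\pm\infty$. Then $v$ is independent of $t$.
\end{lm}

\begin{proof}
Let $\xi=\partial_tv$. Differentiating \eqref{E:unwound} in $t$ gives $|\nabla_s\xi+I\nabla_t\xi|\leq C\delta|\xi|$, the torsion term being $O(|\partial_sv||\xi|)$. Take $L^2$-norms over $\R\times\R/m\Z$, or over $\R/m\Z$ if $v$ is independent of $s$. Integration by parts gives
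\[
\|\nabla_s\xi+I\nabla_t\xi\|^2=\|\nabla_s\xi\|^2+\|\nabla_t\xi\|^2-\int\langle\xi,I[\nabla_s,\nabla_t]\xi\rangle .
\]
The curvature term is at most $C\delta^2\|\xi\|^2$ in absolute value. Hence $\|\nabla_t\xi\|\leq C\delta\|\xi\|$.

On the other hand, each loop $v(s,\cdot)$ has length at most $m\delta$, so it lies in a normal coordinate chart. There $\xi$ has mean zero and $\nabla_t\xi=\partial_t\xi+O(|\xi|^2)$. The Poincar\'e inequality on $\R/m\Z$ gives $\|\xi\|\leq C\|\nabla_t\xi\|+C\delta\|\xi\|$. For small $\delta$ the two estimates force $\xi=0$.
\end{proof}

Along $\Sigma$ we have $\nabla\grad G=c''(b)\,dH\otimes\grad H+O(\eps)$. We fix $c''(b)>0$ so that the first term has norm at most $\delta/2$. Then $|\nabla\grad G|\leq\delta$ on a fixed neighbourhood of $\Sigma$, for all small $\eps$.

By invariance, $\grad G$ is tangent to $Y^\tau$. Near $\Sigma$ we also have
\begin{equation}\label{E:radial}
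dH(\grad G)=(c'(H)-\tau)\,|\grad H|^2 .
\end{equation}
So along $B$ the field $\grad G$ is tangent to $B$, and equals the gradient of $\eps f|_B$. Every negative gradient line $y(s)$ of $\eps f|_B$ therefore gives a Floer trajectory $u_y(s,t):=\Fi_{\tau t}y(s)$.

To linearise at $u_y$, let $V=T_{y(0)}Y$, and let $\gamma$ be the action of $d\Fi_{-\tau}$ on $V$. Then $\gamma^m=1$, and the fixed subspace $V^\gamma$ is the tangent space of $Y^\tau$. Using $d\Fi_{\tau t}$ and parallel transport along $y$, sections of $u_y^*TY$ become maps $\zeta:\R^2\to V$ with $\zeta(s,t+1)=\gamma\zeta(s,t)$. The linearised operator has the form
\[
D_S=\partial_s+I\partial_t+S(s),
\]
where $S(s)$ commutes with $\gamma$ and $|S|\leq C\delta$ for small $\eps$. Call any operator of this form \textbf{small} if $|S|\leq\pi/m$. We assume that $\delta$ was chosen with $C\delta\leq\pi/m$.

\begin{lm}\label{L:split}
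A small operator $D_S:W^{1,2}\to L^2$ is the direct sum of an invertible operator and the ordinary differential operator $\partial_s+S(s)$ on $V^\gamma$. In particular, each $u_y$ is regular, and its index is the difference of the Morse indices of $f|_B$ at its ends.
\end{lm}

\begin{proof}
Split $\zeta$ into its mean over $t\in\R/m\Z$, which lies in $V^\gamma$, and a part of mean zero. The operator $D_S$ preserves both summands. On the second, $I\partial_t$ has spectrum in $\frac{2\pi}m(\Z\setminus0)$. So $\partial_s+I\partial_t$ has an inverse of $L^2$-norm at most $m/2\pi$ there, and $D_S$ is invertible there too.

For $u_y$, the first summand is the linearised gradient flow of $G|_{Y^\tau}$. On sections of $y^*TB$ it restricts to the linearised gradient flow of $\eps f|_B$, which is surjective by the Morse--Smale condition. By \eqref{E:radial}, the operator induced on the quotient line bundle is $\partial_s+c''(b)|\grad H|^2$, which is invertible.
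\end{proof}

\begin{prop}\label{P:orbits}
If each $\eps_i$ is small enough, then for all $j$ the $1$-orbits of $K_j$ are the loops $\Fi_{\tau_it}y$, with $i\leq j$ and $y$ a critical point of $f_i|_{B_i}$. They are non-degenerate.
\end{prop}

\begin{proof}
The flow of $K_j$ preserves $\{\rho\leq a_0\}$ and each $U=\{|H-b_i|\leq1\}$ with $1\leq i\leq j$, and has no $1$-orbits elsewhere. On the first set $K_j$ is autonomous and $C^2$-small, so its $1$-orbits are its critical points. Since $H$ is Morse--Bott and $\grad f_0$ is tangent to $\F$, for small $\eps_0$ these are the critical points of $f_0|_\F$, and they are non-degenerate.

As $\eps\to0$, the $1$-orbits in $U$ converge in $C^1$ to those of $c(H)$, by Arzel\`a--Ascoli. By Lemma \ref{L:tindep} their unwindings are constant, so they are critical points of $G$ on $Y^\tau$. By \eqref{E:radial} they lie on $B$. The Hessian of $G|_{Y^\tau}$ there is that of $\eps f|_B$ plus a positive normal part. Non-degeneracy now follows by splitting $I\partial_t+S$ as in Lemma \ref{L:split}.
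\end{proof}

\section{The filtration on the Floer complex}\label{S:filt}

\subsection{Continuation maps are injective}
Fix a non-increasing function $\psi(s)$, equal to $1$ for $s\leq0$ and to $0$ for $s\geq1$.

\begin{lm}\label{L:inj}
Let $K_+\leq K_-$ be non-degenerate Hamiltonians that agree near every $1$-orbit of $K_+$, and let $K_s=K_++\psi(s)(K_--K_+)$. Take sufficiently small regularising perturbations of $(K_\pm,I)$ and $(K_s,I)$. Then the solutions with $E_0\leq0$ consist of one solution from $x$ to itself for each $1$-orbit $x$ of $K_+$, with $E_0=0$ and sign $+1$.

Consequently the continuation map $\kappa:CF^*(K_+)\to CF^*(K_-)$ is injective, and the remaining $1$-orbits of $K_-$ form a basis of its cokernel.
\end{lm}

\begin{proof}
Before perturbing, \eqref{E:energy} gives $E(u)\leq E_0(u)$. So $E_0(u)\leq0$ forces $u(s,t)=x_+(t)$. Near $x_+$ the datum does not depend on $s$. Hence this constant solution is regular and has sign $+1$.

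As the perturbations tend to zero, solutions with $E_0\leq0$ have energy tending to zero. They can neither bubble nor break, so they converge to constant solutions. By the implicit function theorem there is exactly one near each constant solution, with the same $E_0$ and the same sign.

The square block of $\kappa$ indexed by the $1$-orbits of $K_+$ is thus the identity plus positive powers of $T$. Its determinant is non-zero, which proves the last statement.
\end{proof}

\begin{cor}\label{C:stable}
For generic $\lambda<\lambda'$ in $(\tau_i,\tau_{i+1})$, the map $HF^*(\lambda)\to HF^*(\lambda')$ is an isomorphism.
\end{cor}

\begin{proof}
For $i=0$ it suffices, by (F2), to treat small $\lambda$. So we may assume that $\lambda=\lambda_i$. Add to $K_i$ a convex function of $H$ which vanishes on a large sublevel set and has slope $\lambda'-\lambda$ at infinity. This creates no new $1$-orbits, so the map in Lemma \ref{L:inj} is bijective.
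\end{proof}

\subsection{The filtered complex and its spectral sequence}

\begin{proof}[Proof of Theorem \ref{T:filt}]
Apply Lemma \ref{L:inj} to each pair $K_i\leq K_{i+1}$. The regularising perturbation of $K_i$ is subject to only two smallness conditions, so all the choices can be made together. With Proposition \ref{P:orbits}, this gives everything except independence of choices.

Let $(C_i',\kappa')$ be a second choice. Comparing both choices with a third, we may assume that $\lambda_i\leq\lambda_i'$. The continuation maps $g_i:C_i\to C_i'$ are quasi-isomorphisms by Corollary \ref{C:stable}. By (F2), $g_{i+1}\kappa-\kappa'g_i=dk+kd$ for some $k:C_i\to C'_{i+1}$. As $\kappa$ is injective, $k=\tilde k\kappa$ for a linear map $\tilde k$ on $C_{i+1}$. Replacing $g_{i+1}$ by $g_{i+1}-d\tilde k-\tilde kd$ makes the square commute. Doing this for $i=0,1,2,\dots$ in turn gives the required filtered map.
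\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1) and Corollary \ref{C:read}]
Filter $C_j/C_i$ by letting $F^p$ be the image of $C_{-p}\cap C_j$. This filtration is exhaustive and vanishes for $p>0$, so its spectral sequence converges. The $E_1$-page is as stated, because $H^*(C_0)\cong H^*(Y)$ by (F3).

Let $\tau_l\leq\lambda<\tau_{l+1}$. By Corollary \ref{C:stable}, $\FF^\Fi_\lambda$ is the kernel of $H^*(C_0)\to H^*(C_l)$, which is the image of the connecting map from $H^{*-1}(C_l/C_0)$. For $\PP=[0,\infty]$ it is also the kernel of $E_1^{0,*}\to E_{l+1}^{0,*}$, since $E_{l+1}^{0,*}$ is the image of $H^*(C_0)$ in $H^*(C_l)$.
\end{proof}

\section{Local Floer cohomology of a slice}

\subsection{The energy gap}\label{S:gap}
Fix $j\geq1$. The \textbf{model data} $(h_s,I)$ are the constant homotopies $h_s=h_l$ for $l\leq j$, and the homotopies $h_s=h_l+\psi(s)(h_{l+1}-h_l)$ for $l<j$. From now on we consider data $(K_s,J_s)$ whose ends are of the kind used in Section \ref{S:filt}, regularised or not, and which agree with a model datum outside $\{\rho\leq a_j+2\}$. The \textbf{size} of such a datum is
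\[
\sigma:=\operatorname{dist}\big((K_s,J_s),(h_s,I)\big)+\int\max|\partial_s(K_s-h_s)|\,ds .
\]
Here $\operatorname{dist}$ is a metric for uniform convergence of all derivatives, chosen to dominate the $C^1$-distance. By Theorem \ref{T:filt} we are free to shrink $\eps_0,\dots,\eps_j$ and then the regularising perturbations. So we may assume that all data defining $C_0\subset\dots\subset C_j$ have size as small as we wish.

For an orbit $x$ of period $\tau_l$, put $\eps(x):=\eps_lf_l(x(0))$. In the rescaled basis $T^{\eps(x)}x$, solutions are counted with weight $\pm T^{e(u)}$, where
\begin{equation}\label{E:e}
e(u):=\int u^*\omega+h_j(x_-)-h_j(x_+)=E_0(u)-\eps(x_-)+\eps(x_+).
\end{equation}
Let $L_l\subset C_l$ be the $\Lambda$-span of this basis. Since $\partial_sh_s\leq0$, \eqref{E:energy} gives $E(u)\leq e(u)+3\sigma$.

\begin{lm}\label{L:gap}
There is $\hbar>0$ such that, for small $\sigma$, every solution has $e(u)\geq\hbar$ or $e(u)=0$. In the second case both ends lie on the same $B_l$. Moreover, uniformly over solutions with $e(u)=0$, as $\sigma\to0$ we have $\sup|\partial_su|\to0$, and the loops $u(s,\cdot)$ approach the family $\{\Fi_{\tau_lt}y:y\in B_l\}$ in $C^1$.
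\end{lm}

\begin{proof}
Consider solutions whose sizes and energies tend to zero. There is no bubbling, so any sequence of $s$-translates has a subsequence converging in $C^\infty_{\mathrm{loc}}$ to an $s$-independent map, which is a $1$-orbit of $h_j$. Thus, when $\sigma$ and $E(u)$ are small, $|\partial_su|$ is small and each loop $u(s,\cdot)$ is $C^1$-close to a $1$-orbit of $h_j$. By continuity in $s$, these orbits all start on one component of one $B_l$.

Let $y(s)$ be the point of $B_l$ nearest to $u(s,0)$. Then $u$ is homotopic, relative to its ends, to the cylinder $\Fi_{\tau_lt}y(s)$. That cylinder has area $\tau_l\int dH(y')\,ds=0$, and $h_j$ is constant on it. So $e(u)=0$. All the claims now follow from $E(u)\leq e(u)+3\sigma$.
\end{proof}

In particular each $L_l$ is a complex over $\Lambda$, and $\kappa(L_l)\subset L_{l+1}$.

\begin{lm}\label{L:unit}
Modulo $T^\hbar$, the map $\kappa:L_l\to L_{l+1}$ sends the span of the orbits of each period $\tau_i$, $i\leq l$, isomorphically onto the span of the same orbits.
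\end{lm}

\begin{proof}
By Lemma \ref{L:gap}, only solutions with $e=0$ contribute, and they preserve the period. Apart from the diagonal solutions of Lemma \ref{L:inj}, they have $E_0>0$, so $\eps(x_-)>\eps(x_+)$ by \eqref{E:e}. The matrix is therefore triangular, with ones on the diagonal.
\end{proof}

A square matrix over $\Lambda$ that is invertible modulo $T^\hbar$ is invertible. Hence $Q:=L_j/\kappa(L_{j-1})$ is free on the orbits of period $\tau_j$, and $Q\otimes_\Lambda\K=C_j/C_{j-1}$. Modulo $T^\hbar$, its differential counts the trajectories with $e=0$ between those orbits.

\subsection{Low-energy trajectories, orientations and gradings}

\begin{prop}\label{P:morse}
$Q/T^\hbar Q$ is the Morse complex of $f_j|_{B_j}$ with coefficients in $\Lambda/T^\hbar\Lambda$ and with its usual signs, the degrees on $B_{j,\beta}$ being raised by $\mu(B_{j,\beta})$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{S:unwind}, with $i=j$.

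\emph{Trajectories.} Let $u$ be a trajectory of $(K_j,I)$ with $e(u)=0$ and ends on $B$. It converges exponentially to orbits whose unwindings are constant. By Lemmas \ref{L:gap} and \ref{L:tindep}, its unwinding is a negative gradient line $y(s)$ of $G|_{Y^\tau}$ near $\Sigma$. By \eqref{E:radial}, $|H(y(s))-b|$ is non-increasing. It tends to $0$ as $s\to-\infty$, so $y$ lies in $B$ and $u=u_y$. Conversely, each $u_y$ has $e=0$.

These trajectories are regular by Lemma \ref{L:split}, and have too little energy to bubble. So a small regularising perturbation changes neither the number of rigid trajectories with $e=0$ nor their signs.

\emph{Signs.} We recall their definition \cite{FH,Ab}. The orientation line $o_x$ of an orbit $x$ is the determinant line of a Cauchy--Riemann operator on a \emph{cap}, that is, a plane with a negative cylindrical end asymptotic to $x$. The degree of $x$ is the index of this operator. A trajectory $u$ acts by the gluing isomorphism $\det D_u\otimes o_{x_+}\cong o_{x_-}$. Complex-linear operators are canonically oriented, compatibly with gluing and homotopy, and this identifies the lines obtained from different caps.

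For any $y\in Y^\tau$, consider $A_y:=I\partial_t+\pi/m$, acting on maps $\zeta:\R\to T_yY$ with $\zeta(t+1)=\gamma\zeta(t)$. This is a continuous family of invertible, complex-linear asymptotic operators. Let $x$ be the orbit through a critical point $y$ of $f|_B$. Let $D_x$ be the small operator whose term $S(s)$ moves along a straight line from the Hessian of $G$ at $y$, at $s=-\infty$, to $\pi/m$, at $s=+\infty$. As the cap of $x$, use $D_x$ glued to a complex-linear cap asymptotic to $A_y$. By Lemma \ref{L:split}, $D_x$ is surjective, and its kernel is the negative eigenspace of the Hessian of $G|_{Y^\tau}$. This is the tangent space of the unstable manifold $W^u(y)\subset B$. So
\begin{equation}\label{E:ox}
o_x\cong\det D_x\cong\det T_yW^u(y).
\end{equation}

Now let $u=u_y$ join $x_-$ to $x_+$, and let $D':=\partial_s+I\partial_t+\pi/m$ along $y(s)$. Gluing $D'$ to a complex-linear cap at $y(+\infty)$ gives a complex-linear cap at $y(-\infty)$. So the sign of $u$ is computed by a homotopy from $D_u\#D_{x_+}$ to $D_{x_-}\#D'$. These are small operators on the same bundle with the same asymptotics, and the straight line between them consists of small operators. By Lemma \ref{L:split}, the invertible summand can be discarded throughout, both in the gluing and in the homotopy. What remains is the gluing isomorphism for the operators $\partial_s+S(s)$ on $y^*TY^\tau$, which defines the sign of $y$ in the Morse theory of $G|_{Y^\tau}$. As $B$ is attracting, $G|_{Y^\tau}$ and $f|_B$ have the same unstable manifolds at these critical points, and the same signs. So under \eqref{E:ox} the Floer signs are the Morse signs of $f|_B$.

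\emph{Degrees.} The degree of $x$ is the index of $D_x$, which is the Morse index, plus the index of the complex-linear cap for $A_y$. Modulo $2N$, the latter is locally constant in $y\in Y^\tau$. So we may compute it at a point of $\F$ in the same component. On a line of weight $w$, the operator $A_y$ corresponds to the path $\exp\big(2\pi\sqrt{-1}\,(\tau w+\frac1{2m})t\big)$, $t\in[0,1]$. Since $\tau w\in\frac1m\Z$, this path has Conley--Zehnder index $2\lfloor\tau w\rfloor+1$, and contributes $-2\lfloor\tau w\rfloor$ to the degree. Summing over the weights gives \eqref{E:mu}.
\end{proof}

\subsection{The energy spectral sequence}
In any non-zero matrix over $\Lambda$, an entry of least valuation divides all the others. Pivoting on such entries shows that a finitely generated free complex over $\Lambda$ is a direct sum of complexes of the form
\begin{equation}\label{E:normal}
\Lambda\qquad\text{or}\qquad\Lambda\xrightarrow{\ T^r\ }\Lambda\quad(r\geq0).
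\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Filter $Q\otimes_\Lambda\K=C_j/C_{j-1}$ by the subcomplexes $T^{k\hbar}Q$, $k\in\Z$. By Proposition \ref{P:morse}, each column of the first page is
\[
\textstyle\bigoplus_\beta H^{*-\mu(B_{j,\beta})}(B_{j,\beta};\BB)\otimes_\BB\big(T^{k\hbar}\Lambda/T^{(k+1)\hbar}\Lambda\big).
\]
So this page is the stated cohomology, with coefficients in the associated graded of $\K$, as in \cite[Sec.B.2]{RZ2}. The spectral sequence splits according to \eqref{E:normal}. A summand $\Lambda$ has no differentials, and contributes one copy of $\K$ to $HF^*_{\mathrm{loc}}(\tau_j)$. A summand with differential $T^r$ is acyclic over $\K$, and vanishes from page $\lfloor r/\hbar\rfloor+2$ onwards. Hence the spectral sequence degenerates at a finite page, which is the associated graded of $HF^*_{\mathrm{loc}}(\tau_j)$.
\end{proof}

\begin{rmk}
Discarding the summands with $r=0$ gives an equivalent statement: $HF^*_{\mathrm{loc}}(\tau_j)$ is the cohomology of $\bigoplus_\beta H^{*-\mu(B_{j,\beta})}(B_{j,\beta};\K)$ for a differential of positive valuation.
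\end{rmk}

\section{Comparison with energy-bracketed Floer cohomology}\label{S:periods}

\subsection{Solutions of bounded energy do not increase the period}
We keep the notation of Section \ref{S:gap}.

\begin{lm}\label{L:period}
Fix $E>0$. For small $\sigma$, every solution with $e(u)\leq E$ has the following properties.
\begin{enumerate}
\item The period of $x_-$ is at most the period of $x_+$.
\item If the datum is independent of $s$ and both ends have period $\tau_i>0$, then $a_{i-1}+\frac12<\rho\circ u<a_i+\frac12$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $x_+$ have period $\tau_i$, and let $k\leq i$. On the \emph{neck} $\{a_k<\rho<a_k+1\}$ we have $X_{h_s}=\lambda_kX$, so no $1$-orbit of $h_s$ meets it. Let $\chi=\chi(\rho)$ be $0$ below the neck and $1$ above it, with $\chi'>0$ on the neck. For a loop $x$, put
\[
P(x):=\int_0^1\chi\cdot\big(\theta(\dot x)-\lambda_k\big)\,dt,\qquad\eta:=d(\chi\theta).
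\]
On a $1$-orbit of any $h_s$, the value of $P$ is $0$ if the orbit lies below the neck, and is its period minus $\lambda_k$ if it lies above. These values form a finite set $Z$. By \eqref{E:theta},
\begin{equation}\label{E:eta}
\eta(\zeta,X_{h_s})=\lambda_k\chi'd\rho(\zeta),\qquad
\eta(\zeta,I\zeta)=\chi\,d\theta(\zeta,I\zeta)+\chi'\big(d\rho(\zeta)^2+\theta(\zeta)^2\big)\geq0 .
\end{equation}
Write $p(s)=P(u(s,\cdot))$, and let $\|\cdot\|$ be the $L^2$-norm in $t$. Floer's equation gives $\partial_tu-X_{h_s}=I\partial_su+O(\sigma|\partial_su|+\sigma)$. So, with constants independent of $u$ and $\sigma$,
\begin{equation}\label{E:dP}
p'(s)=\int_0^1\eta(\partial_su,\partial_tu-X_{h_s})\,dt\ \geq\ \int_0^1\eta(\partial_su,I\partial_su)\,dt-C\sigma\big(\|\partial_su\|^2+\|\partial_su\|\big).
\end{equation}

\emph{Claim.} Let $q<q'$ with $[q,q']\cap Z=\emptyset$. For small $\sigma$, the function $p$ cannot descend from $q'$ to $q$.

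Indeed, $\|\dot x-X_{h_s}\|$ has a positive lower bound over all $s$ and all loops in $\{\rho\leq a_j+2\}$ with $P(x)\in[q,q']$. Otherwise, by Arzel\`a--Ascoli, such loops would converge in $W^{1,2}$ to a $1$-orbit of some $h_s$, with $P\in[q,q']$. So for small $\sigma$, $\|\partial_su\|$ is bounded below while $p\in[q,q']$. At those times \eqref{E:dP} gives $p'\geq-C'\sigma\|\partial_su\|^2$. A descent would then imply $q'-q\leq C''\sigma E(u)\leq C''\sigma(E+3\sigma)$, which fails for small $\sigma$.

For (1), take $k=i$. If $x_-$ had larger period than $x_+$, then $p$ would descend from a positive element of $Z$ to $0$, contradicting the Claim.

For (2), take $k\in\{i-1,i\}$. Suppose that a sequence of trajectories with $\sigma\to0$ meets $\{\rho=a_k+\frac12\}$, at $s=0$ after translation. Since $P(x_-)=P(x_+)$, the Claim shows that $p$ converges uniformly to this value. By \eqref{E:dP}, the integral of $\eta(\partial_su,I\partial_su)$ over any compact set tends to $0$. A subsequence Gromov-converges on compact sets to a finite-energy cylinder $u_\infty$ for the model datum, with trees of $I$-holomorphic spheres attached. The quantity $\eta(\partial_s\cdot,I\partial_s\cdot)$ vanishes on $u_\infty$. It also vanishes on the spheres, since $\eta$ is exact and non-negative on them. By \eqref{E:eta}, and since $d\rho(\partial_t\cdot)=-\theta(\partial_s\cdot)$, the function $\rho$ is locally constant on the part of the limit inside the neck. The limit is connected and meets $\{\rho=a_k+\frac12\}$, so it lies in this level set. This is impossible, because the loops of $u_\infty$ accumulate on a $1$-orbit.
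\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{T:agree}]
By Lemma \ref{L:period}(1), modulo $T^E$ the differentials and the maps $\kappa:L_l\to L_{l+1}$ preserve the span of the orbits of period at most $\tau_i$, for $i\leq l$. By Lemma \ref{L:unit}, $\kappa$ is invertible on that span. This proves (1). Part (2) follows from (1) and Lemma \ref{L:period}(2).

Let $W_E$ be the subquotient of $L_j/T^E$ spanned by the orbits with period in $\PP$. The definition in \cite[Sec.4]{RZ2} is\footnote{It can be implemented with cascades or with Morse perturbations of the Hamiltonian; see the remark closing \cite[Sec.4.6]{RZ2}. We use the second form, with the weights \eqref{E:e}.}
\begin{equation}\label{E:RZ}
\varinjlim_{j\to\infty}\Big(\K\otimes_\Lambda\varprojlim_{E\to\infty}\ \varinjlim_{\sigma\to0}H^*(W_E)\Big),
\end{equation}
where the innermost limit is over continuation maps between different perturbations. Suppose that $\PP$ contains $\tau_l$ exactly for $i<l\leq k$, and that $j>i$. By (1), $W_E$ is the cokernel of the injection $\kappa:L_i/T^E\to L_{\min(j,k)}/T^E$.

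Continuation maps between different perturbations, and the chain homotopies comparing them with each other and with $\kappa$, come from data whose size tends to $0$ with $\sigma$. They are defined over $\Lambda$ by Lemma \ref{L:gap}, and do not increase periods modulo $T^E$ by Lemma \ref{L:period}. So the long exact sequence
\[
\cdots\to H^*(L_i/T^E)\to H^*(L_{\min(j,k)}/T^E)\to H^*(W_E)\to\cdots
\]
is compatible with changes of perturbation and of $E$, and its first map can be computed from one fixed choice of data. For that choice write $\kappa_*:H^*(L_i)\to H^*(L_{\min(j,k)})$.

By \eqref{E:normal}, a finitely presented $\Lambda$-module $A$ is $T$-adically complete, and the transition maps of the inverse system $\operatorname{Tor}_1(A,\Lambda/T^E)$ vanish once $E$ changes by a fixed amount. The source, target, kernel, image and cokernel of $\kappa_*$ are finitely presented. So, up to inverse systems with this vanishing property, $H^*(W_E)$ is an extension of $(\ker\kappa_*)^{*+1}/T^E$ by $(\coker\kappa_*)^*/T^E$. The latter system has surjective transition maps. We obtain an exact sequence, natural in $j$,
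\[
0\to(\coker\kappa_*)^*\to\varprojlim_E\ \varinjlim_\sigma H^*(W_E)\to(\ker\kappa_*)^{*+1}\to0 .
\]
Tensor with $\K$ and let $j\to\infty$. Then \eqref{E:RZ} is an extension of the kernel of $H^{*+1}(C_i)\to H^{*+1}(C_k)$ by the cokernel of $H^*(C_i)\to H^*(C_k)$. So is $SH^*_\PP(Y,\Fi)=H^*(C_k/C_i)$. As $\K$ is a field, the two extensions are isomorphic.
\end{proof}

\begin{thebibliography}{FOOO}

\bibitem[Ab]{Ab} M. Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, European Mathematical Society, 2015; arXiv:1312.3354.

\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem[AtSh]{AtSh} M. S. Atallah and E. Shelukhin, \emph{Hamiltonian no-torsion}, Geom. Topol. \textbf{27} (2023); arXiv:2008.11758.

\bibitem[CKZ]{CKZ} D. Cant, E. Kilgore and J. Zhang, \emph{Equivariant Floer cohomology for contactomorphisms of quotient spaces}, arXiv:2602.21152.

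\bibitem[CFHW]{CFHW} K. Cieliebak, A. Floer, H. Hofer and K. Wysocki, \emph{Applications of symplectic homology II: stability of the action spectrum}, Math. Z. \textbf{223} (1996), 27--45.

\bibitem[FH]{FH} A. Floer and H. Hofer, \emph{Coherent orientations for periodic orbit problems in symplectic geometry}, Math. Z. \textbf{212} (1993), 13--38.

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80} (1995), 251--292.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem[Gr]{Gr} Y. Groman, \emph{The local Floer cohomology of indicator functions}, arXiv:2307.11659.

\bibitem[HS]{HS} H. Hofer and D. Salamon, \emph{Floer homology and Novikov rings}, in: The Floer memorial volume, Progr. Math. \textbf{133}, Birkh\"auser, 1995, 483--524.

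\bibitem[JL]{JL} H. Jo and D. Lee, \emph{Mutations of local Floer chain complexes across Hamiltonian bifurcations}, arXiv:2607.22178.

\bibitem[KvK]{KvK} M. Kwon and O. van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. \textbf{48} (2016), 173--241.

\bibitem[McLR]{McLR} M. McLean and A. F. Ritter, \emph{The McKay correspondence for isolated singularities via Floer theory}, J. Differential Geom. \textbf{124} (2023); arXiv:1802.01534.

\bibitem[M\v{Z}]{MZ} A. Minets and F. \v{Z}ivanovi\'c, \emph{Equivariant multiplicities and mirror symmetry for Hilbert schemes}, arXiv:2602.14897.

\bibitem[Ono]{Ono} K. Ono, \emph{On the Arnold conjecture for weakly monotone symplectic manifolds}, Invent. Math. \textbf{119} (1995), 519--537.

\bibitem[Po]{Po} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in: Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2 \textbf{196}, 1999, 119--181.

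\bibitem[R\v{Z}1]{RZ1} A. F. Ritter and F. \v{Z}ivanovi\'c, \emph{Filtrations on quantum cohomology from the Floer theory of $\C^*$-actions}, arXiv:2304.13026.

\bibitem[R\v{Z}2]{RZ2} A. F. Ritter and F. \v{Z}ivanovi\'c, \emph{Filtrations on quantum cohomology via Morse--Bott--Floer spectral sequences}, arXiv:2304.14384.

\bibitem[SZ]{SZ} D. Salamon and E. Zehnder, \emph{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. \textbf{45} (1992), 1303--1360.

\bibitem[Va]{Va} U. Varolgunes, \emph{Mayer--Vietoris property for relative symplectic cohomology}, Geom. Topol. \textbf{25} (2021), 547--642.

\end{thebibliography}

\end{document}
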